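\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Gm}{\mathbf{G}_{\mathbf m}}
\newcommand{\Ga}{\mathbf{G}_{\mathbf a}}
\newcommand{\nAmp}{\mathsf{nAmp}}
\newcommand{\Step}[1]{\smallskip\noindent{\it Step #1.}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
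\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\title{Highly Versal Torsors of Asymptotically Minimal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a subgroup of $\GL_n$ over an infinite field. First constructed
$G$-torsors that are strongly $d$-versal for quasi-projective schemes, over a
base of dimension $(n+1)d+n^2-\dim G$. We replace the field by an arbitrary
scheme, the quasi-projective schemes by all noetherian schemes with an ample
line bundle, and the dimension by $2d+O_n(d^{1-1/n})$. The leading term $2d$ is
optimal among separated bases for every group containing a nontrivial torus and,
in characteristic $0$, for every group of positive dimension. We also show that
neither the noetherian hypothesis nor the ample line bundle can be omitted.
This settles two questions of First.
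\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a group scheme over a scheme $S$. A $G$-torsor is called versal when
all $G$-torsors in some prescribed range can be pulled back from it.
Classically, the range consists of the torsors over fields, and the least
dimension of the base of a versal torsor is the essential dimension of $G$.
First \cite[Definition~5.1]{Fi} introduced stronger notions, in which fields are
replaced by schemes taken up to closed subsets of large codimension. For a class
$\mathscr C$ of $S$-schemes, a $G$-torsor $E\to X$ over an $S$-algebraic space is
\begin{enumerate}[label=(\roman*)]
\item \emph{weakly $d$-versal for $\mathscr C$} if, given a $G$-torsor
$E'\to X'$ with $X'\in\mathscr C$, one can find an open $U\subseteq X'$ with
$\codim(X'-U,X')>d$ and an $S$-morphism $f:U\to X$ with $f^*E\cong E'|_U$;
\item \emph{strongly $d$-versal for $\mathscr C$} if one can find such a $U$ and
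an $S$-morphism $f:\bbA^r_U\to X$, for some $r$, such that
$f^*E\cong\bbA^r\times E'|_U$ and the induced morphism
$\bbA^r_U\to X\times_SU$ is universally schematically dominant.
\end{enumerate}
The second property implies the first, and in both $U=X'$ when $\dim X'\le d$.

For affine varieties of bounded dimension over an infinite field, weakly versal
torsors were constructed by First, Reichstein and Williams
\cite[Proposition~5.2]{FRW}. The main results of \cite{Fi} concern a flat,
locally finitely presented subgroup $G$ of $\GL_n$. Over any $S$, there is a
torsor that is strongly $d$-versal for noetherian \emph{affine} schemes
\cite[Theorem~8.2]{Fi}. Over an \emph{infinite field}, there is one that is
strongly $d$-versal for quasi-projective schemes \cite[Theorem~8.4]{Fi}. The
bases are homogeneous spaces, of relative dimensions
\[
nd+n^2-\dim G\qquad\text{and}\qquad (n+1)d+n^2-\dim G.
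\]
First asked whether strongly $d$-versal torsors exist, over any $S$, for the
schemes admitting an ample line bundle \cite[Question~8.5]{Fi}, and, over an
infinite field, for all schemes of finite type \cite[Question~8.6]{Fi}.

The dimension of the base was later studied by First, Florence and Rosengarten.
For $G$ over a field, they let $m_d(G)$ be the least dimension of a
quasi-projective base of a torsor that specializes to all $G$-torsors over finite
type affine schemes of dimension $\le d$. For non-unipotent $G$ they obtained
$\lfloor (d-2)/n\rfloor\le m_d(G)\le nd+n^2-\dim G$ \cite[Corollary~1.4]{FFR}.

\medskip

Our main theorem covers the classes of schemes in both of First's theorems, and
makes the growth rate of the dimension independent of the group. Write $\nAmp/S$
for the class of $S$-schemes that are noetherian and admit an ample line bundle.
No assumption is made on their residue fields, and they need not be of finite
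type over $S$.

\begin{thm}\label{TH:main}
For every $n\ge1$ there is a constant $c_n$ with the following property. Let $S$
be any scheme, and let $G$ be a flat, locally finitely presented $S$-group
admitting a monomorphism to $\PGL_{n+1,S}$ (for example, to $\GL_{n,S}$). Then
for every $d\ge1$ there is a $G$-torsor that is strongly $d$-versal for
$\nAmp/S$ and whose base $X$ is an algebraic space, smooth and quasi-compact over
$S$, of relative dimension at most
\[
2d+c_n\,d^{\,1-1/n}.
\]
The base $X$ is a quasi-projective $S$-scheme if $\PGL_{n+1,S}/G$ is affine over
$S$ (e.g., if $G$ is reductive), or if $S$ is the spectrum of a field and $G$ is
of finite type.
\end{thm}

The leading term cannot be lowered, even for weak versality and singular bases.

\begin{thm}\label{TH:lower}
Let $G$ be an affine algebraic group over a field $k$. Assume that $G_{\bar k}$
contains $\Gm$, or that $\Char k=0$ and $\dim G>0$. If a $G$-torsor over a
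separated finite type $k$-scheme $X$ is weakly $d$-versal for projective
$k$-schemes, then $\dim X\ge 2d$.
\end{thm}

\begin{cor}\label{CR:limit}
For $G$ as in Theorem~\ref{TH:lower}, let $q_d(G)$ be the least dimension of a
quasi-projective $k$-scheme carrying a $G$-torsor that is strongly $d$-versal for
quasi-projective $k$-schemes. Then $\lim_{d\to\infty}q_d(G)/d=2$. The same holds
with ``weakly'' in place of ``strongly''.
\end{cor}

Theorem~\ref{TH:main} also gives $m_d(G)\le 2d+c_nd^{1-1/n}$ for every algebraic
subgroup $G$ of $\GL_n$. For $n\ge3$ and large $d$ this improves the upper bound
of \cite{FFR}. We do not determine the order of $q_d(G)-2d$ in general
(Question~\ref{QU:error}), nor the growth rate of $q_d(G)$ for groups outside
Theorem~\ref{TH:lower}, such as finite groups.

Finally, both conditions defining $\nAmp/S$ are needed.

\begin{thm}\label{TH:negative}
Let $k$ be a field and let $d\ge1$.
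\begin{enumerate}[label=(\roman*)]
\item If $G$ is a nontrivial affine algebraic $k$-group, then no $G$-torsor over
a $k$-algebraic space is strongly $d$-versal for the finite type $k$-schemes.
\item If $\Char k=0$, then no $\Gm$-torsor over a $k$-algebraic space is strongly
$d$-versal for the class of all affine $k$-schemes.
\end{enumerate}
\end{thm}

Thus the answer to \cite[Question~8.5]{Fi} is positive for noetherian schemes and
negative without that restriction. The answer to \cite[Question~8.6]{Fi} is
negative for every nontrivial group.

\medskip

The total space of our torsor is an open subset of $\bbP(V)$ for a representation
$V$ of $\PGL_{n+1}$. Open subsets of representations are used in a similar way in
\cite{To} and \cite{FRW}. Here $V$ is chosen so that the vectors one must discard
form a cone whose codimension is almost half of $\rank V$; this produces the
constant $2$.

Weak versality then follows from a theorem on sections avoiding a cone
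(Theorem~\ref{TH:avoid}). Over an affine noetherian scheme, a result of this kind
is due to Gabber, Liu and Lorenzini \cite[\S2]{GLL}. Our proof combines sections
of different degrees, with coefficients that vanish on a chain of closed subsets.
The choice of these coefficients follows the proof of projective Noether
normalization, as used for instance by Kedlaya \cite{Ke}.

In \cite{Fi}, strong versality comes from a transitive group action, which our
torsor lacks. We construct the required families directly, adapting the sprays of
Gromov \cite{Gr} on complements of subvarieties of codimension at least $2$. See
\cite{Ku} for the use of sprays to produce surjections from affine spaces.

Sections~\ref{sec:prelim}--\ref{sec:families} deal with sections avoiding a cone.
The representation $V$ is studied in Section~\ref{sec:rep}.
Theorems~\ref{TH:main}, \ref{TH:lower} and~\ref{TH:negative} are proved in
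Sections~\ref{sec:existence}, \ref{sec:lower} and~\ref{sec:negative},
respectively.

\subsection*{Notation}

Torsors and quotients refer to the fppf topology, and algebraic spaces need not
be quasi-separated. We follow \cite{Fi} regarding codimension: a closed subset
$C\subseteq Y$ has $\codim(C,Y)>d$ if $\dim\calO_{Y',y}>d$ for every irreducible
component $Y'$ of $Y$ and every $y\in C\cap Y'$.

A morphism is \emph{fppf surjective} if it is an epimorphism of fppf sheaves.
This property is stable under composition and base change, and it implies
universal schematic dominance \cite[Lemma~4.8]{Fi}.

A vector bundle $\calV$ is identified with its total space, $\calV(y)$ is the
$k(y)$-vector space $\calV\otimes k(y)$, and $\bbP(\calV)$ is the bundle of lines
in $\calV$. We write $L^m$ for $L^{\otimes m}$, and $\mathrm{V}(f_1,\dots,f_r)$
for a common zero locus.

\section{Preliminaries on Cones and Twisted Sections}\label{sec:prelim}

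In this section and the next, $Y$ is a noetherian scheme, $L$ is an ample line
bundle on $Y$, and $\calV$ is a vector bundle on $Y$. We repeatedly use that, for
coherent $\mathcal F$, the sheaf $\mathcal F\otimes L^m$ is generated by finitely
many global sections for all large $m$.

A \emph{cone} in $\calV$ is a closed $\Gm$-stable subset $Z$ containing the zero
section. We write $\codim Z_y$ for the codimension of its fiber over $y$ in the
fiber of $\calV$. A tuple $(v_0,\dots,v_i)$ of vectors in a fiber of $\calV$ is
\emph{bad} if, over an algebraic closure, $\sum c_jv_j\in Z$ for some scalars
$c_j$ that are not all zero. Otherwise it is \emph{good}. The bad tuples form a
closed subset of $\calV^{i+1}$, being the projection of a closed subset of
$\bbP^i\times\calV^{i+1}$.

A \emph{twisted section of degree $m$} is an element of
$\Gamma(Y,\calV\otimes L^m)$. After trivializing $L$ near $y$, it has a value in
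$\calV(y)$, and we say that it \emph{avoids $Z$ at $y$} if this value is not in
$Z$. For twisted sections $\sigma_0,\dots,\sigma_i$ of arbitrary degrees, put
\begin{align*}
B(\sigma_0,\dots,\sigma_i)&=\{y\in Y: (\sigma_0(y),\dots,\sigma_i(y))\text{ is bad}\},\\
Z[\sigma_0,\dots,\sigma_i]&=\{v\in\calV: (\sigma_0,\dots,\sigma_i,v)\text{ is bad}\}.
\end{align*}
None of these notions depends on the trivializations. The first set is closed and
the second is a cone. A twisted section $\sigma$ avoids
$Z[\sigma_0,\dots,\sigma_i]$ exactly outside
$B(\sigma_0,\dots,\sigma_i,\sigma)$. If $y\notin B(\sigma_0,\dots,\sigma_i)$, then
the fiber of $Z[\sigma_0,\dots,\sigma_i]$ is the sum of $Z_y$ and the span of the
$\sigma_j(y)$, so
\begin{equation}\label{EQ:join}
\codim Z[\sigma_0,\dots,\sigma_i]_y\ \ge\ \codim Z_y-(i+1).
\end{equation}

\begin{lem}\label{LM:interp}
Let $\calW$ be a vector bundle on $Y$, let $C\subseteq Y$ be closed, let
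$F\subseteq Y-C$ be finite, and let $D\ge1$. The following holds for all large
$m$. Let $s_0\in\Gamma(Y,\calW\otimes L^m)$, and for each $y\in F$ let $p_y$ be a
polynomial of degree $\le D$ on $(\calW\otimes L^m)(y)$ that is nonzero at some
vector of this space. Then some $s\in\Gamma(Y,\calW\otimes L^m)$ has the same
values as $s_0$ on $C$ and satisfies $p_y(s(y))\ne0$ for all $y\in F$.
\end{lem}

\begin{proof}
Treat the points of $F$ one at a time, each before its generizations, and add the
closure of each treated point to $C$. This reduces us to $F=\{y\}$.

Choose sections $w_1,\dots,w_r$ of some $\calW\otimes L^{m_1}$ that vanish on $C$
and form a basis at $y$. Let $\Omega=k(y)$ if this field is finite, and let
$\Omega$ be a set of $D+1$ elements of $k(y)$ otherwise. As $L$ is ample, every
element of $k(y)$ is a ratio of values of two sections of a power of $L$. Hence
there are sections $b$ and $b_\omega$ ($\omega\in\Omega$) of some $L^{m_2}$ with
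$b(y)\ne0$ and $b_\omega(y)=\omega b(y)$. For all large $m$ there is a section $g$
of $L^{m-m_1-m_2}$ with $g(y)\neq0$. The values at $y$ of the sections
$s_0+g\sum_ib_{\omega_i}w_i$ form the grid $\Omega^r$ in suitable affine
coordinates, and $p_y$ cannot vanish on all of this grid.
\end{proof}

In particular, for all large $m$ there is a section of $L^m$ that vanishes on $C$
and at no point of $F$. When choosing several such sections $f_i$, we may thus
take their degrees to be \emph{distinct primes}. Given twisted sections
$\sigma_i$, the Chinese Remainder Theorem then provides arbitrarily large $m$, and
exponents $e_i\ge1$, for which every $f_i^{e_i}\sigma_i$ has degree $m$. We call
$\sum_if_i^{e_i}\sigma_i$ a \emph{power sum} of degree $m$.

The next definition is a variant of Bass's condition that a space be a finite
union of subspaces of dimension $\le d$ \cite[Chapter~IV]{Ba}.

\begin{dfn}
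A subset $\Sigma\subseteq Y$ has \emph{width $\le d$} if it admits a filtration
$\emptyset=\Sigma_{-1}\subseteq\Sigma_0\subseteq\dots\subseteq\Sigma_d=\Sigma$
such that:
\begin{enumerate}[label=(\arabic*)]
\item for $0\le j\le d$, every closed subset of $Y$ disjoint from $\Sigma_{j-1}$
meets $\Sigma_j$ in a finite set;
\item all points of $\Sigma_{d-1}$ have infinite residue fields.
\end{enumerate}
\end{dfn}

We always fix such a filtration. Then $\Sigma_0$ is finite and $\Sigma_j$ has
width $\le j$. A finite union of sets of width $\le d$ has width $\le d$.

\begin{example}\label{EX:width}
Let $Y'\subseteq Y$ be an integral closed subscheme. Put
$H_j(Y')=\{y\in Y':\dim\calO_{Y',y}\le j\}$, and let $H_j^\infty(Y')$ consist of
the points of $H_j(Y')$ with infinite residue field. Note that a point with finite
residue field is closed. If a closed set $C$ misses $H^\infty_{j-1}(Y')$, then a
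point of $C\cap H_j(Y')$ has no proper generization in $C\cap Y'$, so there are
finitely many such points. Therefore $H_d(Y')$ and $H_d^\infty(Y')$ have width
$\le d$, with $\Sigma_j=H_j^\infty(Y')$ for $j<d$.

The union $H_d(Y)$ of the $H_d(Y')$ over the irreducible components $Y'$ of $Y$
also has width $\le d$. A closed set misses it if and only if it has codimension
$>d$.
\end{example}

\section{Sections Avoiding a Cone}\label{sec:avoid}

\begin{thm}\label{TH:avoid}
Let $\Sigma\subseteq Y$ have width $\le d$, let $F\subseteq Y-\Sigma$ be finite,
and let $Z,Z'$ be cones in $\calV$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $\codim Z_y>d$ and $\calV(y)\not\subseteq Z$ for all $y\in\Sigma$;
\item $\calV(y)\not\subseteq Z'$ for all $y\in F$.
\end{enumerate}
Then there are twisted sections $s$ of arbitrarily large degree that avoid $Z$ on
$\Sigma$ and $Z'$ on $F$. Moreover, given a twisted section $\sigma_0$ that avoids
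$Z$ on $\Sigma_{d-1}$ and $Z'$ on $F$, we can arrange that
$B(\sigma_0,s)\cap\Sigma$ is finite.
\end{thm}

Here, bad tuples are taken with respect to $Z$. When $k(y)$ is infinite, the
second condition in (a) follows from the first.

\begin{proof}
We use induction on $d$. If $d=0$, then $\Sigma$ is finite and
Lemma~\ref{LM:interp} applies. Let $d\ge1$. A section $\sigma_0$ as in the
statement exists by induction. Put $B_0=B(\sigma_0)$. The set
$F_0=B_0\cap\Sigma$ is finite and disjoint from $\Sigma_{d-1}$.

\Step{1} We choose $\sigma_1,\dots,\sigma_d$ such that $\sigma_1$ avoids $Z$ on
$F_0$ and
\[
B_i:=B(\sigma_0,\dots,\sigma_i)\ \text{ is disjoint from }\ \Sigma_{d-i}
\qquad(1\le i\le d).
\]
Suppose $\sigma_0,\dots,\sigma_{i-1}$ have been chosen. The set $\Sigma_{d-i}$
misses $B_{i-1}$ and its points have infinite residue fields. By \eqref{EQ:join},
the fibers of $Z[\sigma_0,\dots,\sigma_{i-1}]$ over it have codimension $>d-i$.
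The induction hypothesis for this cone and $\Sigma_{d-i}$ gives $\sigma_i$. When
$i=1$, we apply it with $(F_0,Z)$ in the role of $(F,Z')$. Note that
$B_0\subseteq B_1\subseteq\dots\subseteq B_d$ and that $B_1\cap\Sigma$ is finite.

\Step{2} Let $\Phi$ be the set of points of $(F\cup(B_1\cap\Sigma))-F_0$ with
finite residue field. It is finite, closed and disjoint from
$\Sigma_{d-1}\cup F_0$. We choose sections $f_d,\dots,f_1$ of powers of $L$, in
this order and of distinct prime degrees, such that:
\begin{itemize}
\item $f_i$ vanishes on $B_i\cup\Phi$ for $i\ge2$;
\item $f_1$ vanishes on $\Phi$ and at no point of $F_0$;
\item $\mathrm V(f_i,\dots,f_d)$ is disjoint from $\Sigma_{d-i}$ for all $i$.
\end{itemize}
This is possible by Lemma~\ref{LM:interp}. Indeed,
$\mathrm V(f_{i+1},\dots,f_d)$ misses $\Sigma_{d-i-1}$, so it meets
$\Sigma_{d-i}$ in a finite set, and this set is disjoint from $B_i\cup\Phi$. Put
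$\Lambda=\mathrm V(f_1,\dots,f_d)$. Then $\Phi\subseteq\Lambda$, and
$F_1=(B_1\cup\Lambda)\cap\Sigma$ is a finite set containing $F_0$.

Let $\rho=\sum_{i=1}^df_i^{e_i}\sigma_i$ be a power sum of large degree $m$. We
claim that
\begin{equation}\label{EQ:line}
B(\sigma_0,\rho)\subseteq B_1\cup\Lambda.
\end{equation}
For $y\notin B_1\cup\Lambda$, let $i\ge1$ be the largest index with $f_i(y)\ne0$.
Then $y\notin B_i$. A nontrivial linear combination of $\sigma_0(y)$ and $\rho(y)$
is a nontrivial linear combination of $\sigma_0(y),\dots,\sigma_i(y)$, so it is
not in $Z$. This proves the claim.

\Step{3} We take $s=a\sigma_0+\rho$ with $a\in\Gamma(Y,L^{m-\deg\sigma_0})$. For
every $a$, \eqref{EQ:line} gives $B(\sigma_0,s)\cap\Sigma\subseteq F_1$. In
particular, $s$ avoids $Z$ on $\Sigma-F_1$. It remains to deal with the finite set
$F_1\cup F$, which does not depend on $m$.

For $y\in F_1$ (resp.\ $y\in F$), fix a homogeneous polynomial $q_y$ on $\calV(y)$
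that vanishes on $Z_y$ (resp.\ $Z'_y$), such that $q_y(\sigma_1(y))\ne0$ if
$y\in F_0$ and $q_y(\sigma_0(y))\ne0$ otherwise. The one-variable polynomial
$p_y(t)=q_y(t\sigma_0(y)+\rho(y))$ has degree bounded independently of $m$. It is
nonzero at some element of $k(y)$:
\begin{itemize}
\item If $y\in F_0$, then $f_i(y)=0$ for $i\ge2$. So $\rho(y)$ is a nonzero
multiple of $\sigma_1(y)$, and $p_y(0)\ne0$.
\item If $y\notin F_0$ and $k(y)$ is infinite, it suffices to note that $p_y$ has
the nonzero leading coefficient $q_y(\sigma_0(y))$.
\item If $y\notin F_0$ and $k(y)$ is finite, then $y\in\Lambda$. So $\rho(y)=0$,
and $p_y(1)\ne0$.
\end{itemize}
For $m$ large, Lemma~\ref{LM:interp} gives $a$ with $p_y(a(y))\ne0$ for all
$y\in F_1\cup F$.
\end{proof}

\begin{cor}\label{CR:avoid}
Let $Z$ be a cone in $\calV$ with $\codim Z_y>d$ and $\calV(y)\not\subseteq Z$ for
all $y\in Y$. Then some twisted section avoids $Z$ outside a closed subset of
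codimension $>d$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{TH:avoid} with $\Sigma=H_d(Y)$ and $F=\emptyset$.
\end{proof}

\begin{example}
Let $\mathcal E$ be a vector bundle of rank $n$ on $Y$. The tuples that do not
span form a cone in $\mathcal E^{n+d}$ with fibers of codimension $d+1$. Hence
some twist $\mathcal E\otimes L^m$ is generated by $n+d$ global sections outside a
closed subset of codimension $>d$. For $Y$ of finite type over an infinite field,
this follows from \cite[Theorem~7.7]{Fi}.
\end{example}

\section{Families of Sections}\label{sec:families}

We now construct polynomial families of sections that avoid a cone and pass
through every point outside it.

Let $T$ be a noetherian scheme with an ample line bundle $L$ and a vector bundle
$\calV$. Put $Y=\bbA^1_T$, with coordinate $\tau$, and use the same letters for
the pullbacks of $L$ and $\calV$ to $Y$. A twisted section $\sigma$ on $Y$ is a
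polynomial in $\tau$ whose coefficients are twisted sections on $T$. For a field
$K$ and $u\in T(K)$, it gives $\sigma_u\in(u^*\calV)[\tau]$, well defined up to
$K^\times$.

We call $\sigma$ \emph{$D$-generic} if $\Psi(\tau,\sigma_u)\ne0$ in $K[\tau]$ for
all such $K$ and $u$, and for every nonzero polynomial $\Psi(\tau,v)$ on
$K\times u^*\calV$ that is homogeneous of degree $\le D$ in $v$ and has degree
$\le D$ in $\tau$.

\begin{lem}\label{LM:generic}
Let $\Sigma\subseteq Y$ have width $\le d$, and let $Z$ be a cone over $Y$
satisfying condition (a) of Theorem~\ref{TH:avoid}. Let $D\ge1$, let
$\phi\in\Gamma(T,L)$, and let $\theta$ be a twisted section on $T$. Then there is
a $D$-generic twisted section on $Y$ that avoids $Z$ on $\Sigma$ and has the form
\begin{equation}\label{EQ:leading}
\phi^a\theta\,\tau^b+(\text{terms of degree $<b$ in $\tau$})\qquad(a,b\ge0).
\end{equation}
\end{lem}

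\begin{proof}
For $j=-1,0,\dots,d$, we construct a $D$-generic section of the form
\eqref{EQ:leading} that avoids $Z$ on $\Sigma_j$.

For $j=-1$, take $m$ large and sections $w_1,\dots,w_r$ generating
$\calV\otimes L^m$ on $T$, with $w_r=\phi^{m-\deg\theta}\theta$. Put
$\sigma=\sum_i\tau^{(D+1)^i}w_i$. For $u$ and $\Psi$ as above,
$\Psi(\tau,\sum_ix_iw_{i,u})$ is a nonzero polynomial of degree $\le D$ in each of
$\tau,x_1,\dots,x_r$. Kronecker's substitution $x_i=\tau^{(D+1)^i}$ sends its
monomials to distinct powers of $\tau$, so $\sigma$ is $D$-generic.

Suppose $\sigma$ has been constructed for $j-1$. Theorem~\ref{TH:avoid} gives a
twisted section $s$ avoiding $Z$ on $\Sigma_j$ such that
$F=B(\sigma,s)\cap\Sigma_j$ is finite. We may assume that $m=\deg s-\deg\sigma$ is
so large that $L^m$ is generated on $T$ by sections $g_0,\dots,g_l$, where we take
$g_l=\phi^m$. Put $g=\sum_ig_i\tau^i$. Let $\nu\ge1$ be a common multiple of the
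orders of those $\tau(y)$, $y\in F$, that are roots of unity. We claim that
\[
\sigma'=s+\tau^N(\tau^\nu-1)\,g\,\sigma
\]
has the required properties for all large $N$. It clearly has the form
\eqref{EQ:leading}, and it avoids $Z$ on $\Sigma_j-F$.

Let $y\in F$. The scalars $c$ with $s(y)+cg(y)\sigma(y)\in Z$ form a closed subset
of the line that misses $0$, hence a finite set. The scalar
$\tau(y)^N(\tau(y)^\nu-1)$ is zero if $\tau(y)$ is zero or a root of unity, and
otherwise takes distinct values for distinct $N$. So $\sigma'$ avoids $Z$ at $y$
for large $N$.

Finally, let $u$ and $\Psi$ be given, and let $\delta$ be the degree of $\Psi$ in
$v$. The polynomial $h=\tau^N(\tau^\nu-1)g_u$ has degree at least $N$, since
$g_u\ne0$. We have $\Psi(\tau,\sigma'_u)=\sum_{i=0}^\delta c_ih^i$, where
$c_\delta=\Psi(\tau,\sigma_u)\ne0$ and the degrees of the $c_i\in K[\tau]$ are
bounded independently of $u$, $\Psi$ and $N$. The sum is nonzero once $N$ exceeds
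this bound.
\end{proof}

In the next proposition, the open set is required to contain a given $\Z$-point.
This will take care of finite residue fields in Section~\ref{sec:existence}.

\begin{prp}\label{PR:family}
Let $T$ be an integral quasi-projective $\Z$-scheme with $\dim T>d\ge1$, and let
$T_0\subseteq T$ be the image of a section $\Spec\Z\to T$. Let $Z$ be a cone in a
vector bundle $\calV$ on $T$, with $\codim Z_t\ge d+2$ for all $t\in T$. Assume
that some section of $\calV|_{T_0}$ avoids $Z$ everywhere. Then there are an open
$U\supseteq T_0$ with $\codim(T-U,T)>d$ and an fppf surjective $U$-morphism
\[
\bbA^r_U\longrightarrow(\bbP(\calV)-\bbP(Z))|_U .
\]
\end{prp}

\begin{proof}
Let $L$ be ample on $T$. If a coherent sheaf on $T$ is globally generated, then
every section of its restriction to $T_0\cong\Spec\Z$ lifts to $T$, because the
restricted global sections generate that $\Z$-module. Also, $L|_{T_0}$ is trivial.
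After replacing $L$ by a power, we therefore have $\phi\in\Gamma(T,L)$ vanishing
nowhere on $T_0$ and a twisted section $\theta$ avoiding $Z$ on $T_0$. Put
$Y=\bbA^1_T$ and pull $Z$ back to $Y$.

\Step{1} We construct twisted sections $\sigma_0,\dots,\sigma_d$ on $Y$ such that,
with $B_i=B(\sigma_0,\dots,\sigma_i)$:
\begin{enumerate}[label=(\arabic*)]
\item $B_i$ is disjoint from $H^\infty_{d+1-i}(Y)$;
\item $\sigma_0$ avoids $Z$ on $\bbA^1_{T_0}$ and has the form \eqref{EQ:leading};
\item for every field $K$, every $u\in T(K)$ and every $x\in u^*\calV$ outside
$Z$, the tuple $(x,\sigma_{0,u},\dots,\sigma_{i,u})$ is good over $K(\tau)$.
\end{enumerate}
For $\sigma_0$, apply Lemma~\ref{LM:generic} to $Z$ and
$H^\infty_{d+1}(Y)\cup\bbA^1_{T_0}$. This set has width $\le d+1$ by
Example~\ref{EX:width}, as $\dim\bbA^1_{T_0}=2$, and $\theta$ provides a vector
outside $Z$ at each point of $\bbA^1_{T_0}$. For $i\ge1$, apply the lemma to
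$Z[\sigma_0,\dots,\sigma_{i-1}]$ and $H^\infty_{d+1-i}(Y)$, using \eqref{EQ:join}.
This gives (1) and (2), and we may make $\sigma_i$ $D_i$-generic for any $D_i$
depending on the earlier choices.

We show by induction on $i$ that (3) holds if $D_i$ is large enough. Cover $T$ by
finitely many affine opens trivializing $\calV$ and $L$. Over each of them, the
bad tuples $(x,v_0,\dots,v_i)$ are defined by finitely many polynomials, which we
may take to be homogeneous in $v_i$. Specializing at $u$ and substituting
$x,\sigma_{0,u},\dots,\sigma_{i-1,u}$ turns these into polynomials
$\Psi(\tau,v_i)$ whose degrees are bounded independently of $u$ and $x$. Let $D_i$
be such a bound. The substituted tuple is good, so as in \eqref{EQ:join} the
common zero set of the $\Psi$ over $K(\tau)$ has codimension at least
$d+2-(i+1)\ge1$. Hence some $\Psi$ is nonzero, and $D_i$-genericity gives (3).

\Step{2} Let $C_i$ be the closure of the image of $B_i$ in $T$. We claim that
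\[
\codim(C_i,T)>d-i\qquad\text{and}\qquad C_0\cap T_0=\emptyset .
\]
A generic point $t$ of $C_i$ is the image of some $y\in B_i$. Suppose that
$\dim\calO_{T,t}\le d-i$. Then $\dim\calO_{Y,y}\le d+1-i$. The local rings of $T$
at closed points have dimension $\dim T>d$, so $t$ is not closed, and
$k(t)\subseteq k(y)$ is infinite. This contradicts (1).

For the second assertion, homogenize $\sigma_0$ in $\tau$. We get a section of a
twist of $\calV$ on $\bbP^1_T$ whose value at infinity is $\phi^a\theta$. The
locus where it meets $Z$ is closed, contains $B_0$, and misses $\bbP^1_{T_0}$ by
(2). Its image in $T$ is a closed set containing $C_0$ and missing $T_0$.

\Step{3} By Lemma~\ref{LM:interp}, we can choose sections $f_d,\dots,f_0$ of
powers of $L$ on $T$, of distinct prime degrees, such that $f_i$ vanishes on $C_i$
and $\mathrm V(f_i,\dots,f_d)$ has codimension $>d-i$. Indeed, $f_i$ only has to
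be nonzero at the finitely many points of $\mathrm V(f_{i+1},\dots,f_d)$ that have
codimension $d-i$ in $T$, and these are not in $C_i$. We can also make $f_0$
vanish nowhere on $T_0$: start with a section that vanishes on $C_0$ and restricts
to a generator on $T_0$, and modify it using Lemma~\ref{LM:interp} with
$C=C_0\cup T_0$.

Put $U=T-\mathrm V(f_0,\dots,f_d)$. Every power sum
$\rho=\sum_{i=0}^df_i^{e_i}\sigma_i$ avoids $Z$ on $\bbA^1_U$, because
$y\notin B_i$ when $i$ is the largest index with $f_i(y)\ne0$.

\Step{4} Choose sections $w_1,\dots,w_p$ generating some $\calV\otimes L^{m'}$ on
$T$. On $\bbA^{1+p}_T$, with coordinates $\tau,t_1,\dots,t_p$, consider the
twisted section $\omega=\sum_it_iw_i$. Let $\mathcal J$ be the ideal sheaf of
$B(\sigma_0,\dots,\sigma_d,\omega)$. Take a power sum $\rho$ whose degree $m$ is so
large that $\mathcal J\otimes L^{m-m'}$ is generated by global sections
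$h_1,\dots,h_l$. On $\bbA^{1+p+l}_U$, with further coordinates $z_1,\dots,z_l$, put
\[
s=\rho+\Big(\sum_jz_jh_j\Big)\omega .
\]
Where all the $h_j$ vanish, $s$ has the same value as $\rho$. Elsewhere, $s$ is a
nontrivial linear combination of the good tuple
$(\sigma_0,\dots,\sigma_d,\omega)$. Thus $s$ avoids $Z$ everywhere and defines a
$U$-morphism $\bbA^{1+p+l}_U\to\bbP(\calV)-\bbP(Z)$.

To see that it is fppf surjective, take a point of the target with values in an
affine $U$-scheme $\Spec R$. Working Zariski locally, we may assume that $L$ is
trivial over $R$ and that the point is spanned by a vector $x$ avoiding $Z$. The
open subset $W\subseteq\bbA^1_R$ on which $(x,\sigma_0,\dots,\sigma_d)$ is good
surjects onto $\Spec R$ by (3), so it is an fppf covering. Zariski locally on $W$,
choose values of the $t_i$ with $\omega=x-\rho$. The tuple
$(\sigma_0,\dots,\sigma_d,\omega)$ is then good everywhere, since $\rho$ is a
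linear combination of the $\sigma_i$. Hence the $h_j$ generate the unit ideal, and
locally we can choose the $z_j$ with $\sum_jz_jh_j=1$. For these values, $s=x$.
\end{proof}

\section{A Representation with Few Degenerate Vectors}\label{sec:rep}

Fix $n\ge1$ and put $P=\PGL_{n+1,\Z}$, a group of relative dimension $n^2+2n$. Let
$m$ be a positive multiple of $n+1$. Then
$W=\Sym^m(\Z^{n+1})\otimes\det^{-m/(n+1)}$ is a representation of $P$. Let
$M=\mathrm M_{n+1}(\Z)$ with the conjugation action $\mathrm{Ad}$, and let $P$ act
on $\End_\Z(M)$ by $g\cdot A=\mathrm{Ad}(g)\circ A$. Put
\[
V=W\oplus W^\vee\oplus\Z\oplus\End_\Z(M),\qquad v_0=(0,0,1,\mathrm{id}),
\]
\[
w=\rank W=\binom{m+n}{n},\qquad w'=\binom{m+n-1}{n-1}.
\]
The last two summands of $V$ serve only to supply the $\Z$-point $v_0$. We view
$V$ as a vector bundle over $\Spec\Z$, and turn left actions into right actions by
inversion when needed.

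\begin{prp}\label{PR:rep}
There is a $P$-stable cone $Z\subseteq V$ such that:
\begin{enumerate}[label=(\roman*)]
\item every fiber of $Z$ has codimension at least $w-w'-n^2-2n$;
\item the section $v_0$ avoids $Z$ everywhere;
\item $P$ acts freely on $E=\bbP(V)-\bbP(Z)$, and $E/P$ is a smooth integral
quasi-projective $\Z$-scheme.
\end{enumerate}
\end{prp}

\begin{proof}
Let $K$ be an algebraically closed field. Call $v\in V(K)$ \emph{degenerate} if one
of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\lim_{t\to0}\lambda(t)v$ exists for some nontrivial cocharacter $\lambda$
of $P_K$;
\item $gv\in Kv$ for some $g\ne1$ in $P(K)$;
\item $\xi v\in Kv$ for some $\xi\ne0$ in
$\mathrm{Lie}(P_K)=\mathrm M_{n+1}(K)/K$.
\end{enumerate}

\Step{1} We estimate the codimension of the set of degenerate vectors. Identify
$W_K$ with the forms of degree $m$ in $x_0,\dots,x_n$. A \emph{string} is a
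sequence of monomials $\mu x_0^l,\ \mu x_0^{l-1}x_1,\dots,\mu x_1^l$, where $\mu$
is a monomial of degree $m-l$ in $x_2,\dots,x_n$. The monomial basis of $W_K$ is
partitioned into $w'$ strings.

Let $\lambda$ be a nontrivial diagonal cocharacter. After permuting the variables,
$x_0/x_1$ has nonzero weight, so each string has at most one monomial of weight
$0$. Each monomial of nonzero weight contributes one negative weight to
$W\oplus W^\vee$. Hence the sum $V_{\lambda\ge0}$ of the non-negative weight spaces
has codimension at least $w-w'$. There are finitely many subspaces
$V_{\lambda\ge0}$, and their $P$-translates make up the vectors of type (a).

Next, let $A$ be a non-scalar matrix. Let it act on the forms of degree $m$ as a
derivation or, if it is invertible, by substitution. We claim that its eigenspaces
have dimension at most $(w+w')/2$. By semicontinuity, we may replace $A$ by any
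matrix in the closure of its conjugacy class. By the Jordan form, we may thus
assume that either $A$ is diagonal with different eigenvalues on $x_0$ and $x_1$,
or $A$ is a scalar plus a nonzero multiple of the map sending $x_0$ to $x_1$ and
the other variables to $0$. In both cases $A$ preserves the span of each string.

In the first case, consecutive monomials of a string have different eigenvalues.
In the second, an eigenvector in the span of a string corresponds to a polynomial
$f(x)$ of degree $\le l$ with $f'=0$, or with $f(x+c)=f(x)$ for a fixed $c\ne0$.
The degree of such an $f$ is zero in $K$, so no two consecutive degrees occur.
Either way, a string contributes at most $l/2+1$ to an eigenspace. Summing over
the strings proves the claim.

The twist by the determinant does not change eigenspaces, and transposition does
not change their dimensions. So every eigenspace in $V_K$ of an element $g$ as in
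(b), or $\xi$ as in (c), has codimension at least $w-w'$. Letting the group or Lie
algebra element vary, we conclude that the degenerate vectors have codimension at
least $w-w'-\dim P_K$ in $V_K$.

\Step{2} By Chevalley's theorem, the degenerate vectors are the geometric points
of a constructible subset of the $\Z$-scheme $V$. Let $Z$ be its closure. It is a
$P$-stable cone, because $P\times\Gm$ is smooth over $\Z$. An irreducible
component of $Z$ either lies in one fiber or is flat over $\Z$, and in the latter
case its nonempty fibers have the dimension of its generic fiber. Thus (i) follows
from Step~1.

Consider the open subset of $V$ where the third coordinate is nonzero and the
fourth is invertible. For a vector in it, (a) would imply that
$\mathrm{Ad}\circ\lambda$ has no negative weight, (b) that $\mathrm{Ad}(g)=1$, and
(c) that $\mathrm{ad}(\xi)=0$. All three are impossible. So this open set misses
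$Z$, which gives (ii).

\Step{3} The stabilizer of a geometric point of $E$ has no nontrivial points and
has zero Lie algebra, so it is trivial. Hence $P$ acts freely, $E/P$ is an
algebraic space, and $E\to E/P$ is a $P$-torsor \cite[Lemma~2.2]{Fi}.

We use the following facts about a reductive group scheme $P$ acting on an affine
scheme $\Spec R$; see \cite[Theorem~3]{Se} and
\cite[Main Theorem, Theorem~4.3.1 and \S9]{Al}. The map
$\pi:\Spec R\to\Spec R^P$ sends closed stable subsets to closed subsets. Two
geometric points have the same image if and only if their orbit closures meet. If
the action is free, then the sheaf quotient is an affine scheme.

The orbit of a geometric point $v$ of $V-Z$ is closed, by the failure of (a) and
the Hilbert--Mumford criterion \cite[Theorem~1.4]{Kem}. It follows that $\pi(v)$
lies outside the closed set $\pi(Z)$. Thus some $P$-invariant polynomial $f$
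vanishes on $Z$ and not at $v$. As $Z$ is a cone, we may take $f$ homogeneous of
positive degree. Finitely many of the affine opens $\{f\ne0\}\subseteq\bbP(V)$
cover $E$, and their quotients by $P$ are affine, so $E/P$ is a scheme. The line
bundle $\calO(1)$ and the sections $f$ descend to $E/P$, and the descended bundle
is ample because the non-vanishing loci of these sections form an affine covering.
Finally, $E/P$ is smooth, integral and of finite type over $\Z$, since $E$ is.
\end{proof}

\section{$d$-Versal Torsors: Existence}\label{sec:existence}

For a $P$-torsor $Q\to Y$ and a scheme $A$ with a $P$-action, write
$A^Q=(Q\times A)/P$ for the twist of $A$ by $Q$. Sections of $A^Q\to Y$ are the
same as equivariant morphisms $Q\to A$. A $P$-stable cone $Z$ in $V$ gives a cone
$Z^Q$ in the vector bundle $V^Q$, and $E^Q=\bbP(V^Q)-\bbP(Z^Q)$.

\begin{proof}[Proof of Theorem~\ref{TH:main}]
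Let $m$ be the least positive multiple of $n+1$ such that
\[
w-w'=\binom{m+n-1}{n}\ \ge\ d+3+n^2+2n,
\]
and let $V$, $Z$ and $E$ be as in Proposition~\ref{PR:rep}. The fibers of $Z$ have
codimension at least $d+3$. With implied constants depending only on $n$, we have
$m=O(d^{1/n})$ and $w'=O(m^{n-1})$, while the minimality of $m$ gives
$w-w'\le d+O(m^{n-1})$. Hence the relative dimension of $E$ is
\[
2w+(n+1)^4\ \le\ 2d+O(d^{1-1/n}).
\]
Our torsor is $E_S\to X:=E_S/G$. By \cite[Lemma~2.2]{Fi}, this is a $G$-torsor over
an algebraic space. As it is an fppf covering, $X$ is smooth
\cite[Tag~0AHE]{St} and quasi-compact over $S$, and its relative dimension is at
most that of $E$.

\Step{1} Put $T=E/P$ and let $T_0$ be the image of $v_0$. We apply
Proposition~\ref{PR:family}, with $d+1$ in place of $d$, to the twists of $V$ and
$Z$ by the torsor $E\to T$. Its hypotheses hold: $\dim T=\rank V-n^2-2n>d+1$, the
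torsor is trivial over $T_0$, and $v_0$ avoids $Z$. We obtain an open
$U_0\supseteq T_0$ with $\codim(T-U_0,T)\ge d+2$ and an fppf surjective
$U_0$-morphism
\begin{equation}\label{EQ:universal}
\bbA^r_{U_0}\longrightarrow E^E|_{U_0}.
\end{equation}

Let $Z_1$ be the union of $Z$ and the preimage of $T-U_0$ under the smooth
morphism $V-Z\to T$. This is a $P$-stable cone that $v_0$ avoids everywhere. The
preimage has codimension at least $d+2$ in $V-Z$, so its fibers over $\Spec\Z$ have
codimension at least $d+1$. Thus all fibers of $Z_1$ have codimension $>d$.

\Step{2} Let $E'\to X'$ be a $G$-torsor with $X'\in\nAmp/S$, and let
$Q=E'\times^GP_S$. The fibers of $Z_1^Q$ have codimension $>d$. If $y\in X'$ has
finite residue field, then $Q$ is trivial over $k(y)$ by Wedderburn's theorem, and
$v_0$ gives a vector of $V^Q(y)$ outside $Z_1^Q$. By Corollary~\ref{CR:avoid}, some
twisted section of $V^Q$ avoids $Z_1^Q$ on an open $U\subseteq X'$ with
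$\codim(X'-U,X')>d$.

The line spanned by this section is a $P$-equivariant morphism
$Q|_U\to\bbP(V)-\bbP(Z_1)=E|_{U_0}$. Hence $Q|_U$ is the pullback of $E\to T$ along
a morphism $U\to U_0$. Pulling back \eqref{EQ:universal}, we get an fppf surjective
$U$-morphism
\[
\psi:\bbA^r_U\longrightarrow E^Q|_U=(E'|_U\times_SE_S)/G .
\]
This amounts to a $G$-equivariant morphism $\bbA^r\times E'|_U\to E_S$. The latter
descends to an $S$-morphism $f:\bbA^r_U\to X$ with
$f^*E_S\cong\bbA^r\times E'|_U$. The induced morphism $\bbA^r_U\to X\times_SU$ is
the composite of $\psi$ with the quotient map
\[
(E'|_U\times_SE_S)/G\longrightarrow(E'|_U\times_SE_S)/(G\times_SG)\cong X\times_SU .
\]
It is therefore fppf surjective, hence universally schematically dominant. This
proves strong $d$-versality.

\Step{3} The space $X$ is the twist of $P_S/G$ by $E_S\to T_S$. If $P_S/G$ is
affine over $S$, then $X\to T_S$ is affine and of finite type, so $X$ is
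quasi-projective over $S$. This applies to reductive $G$ by \cite[\S9]{Al}. If
$S=\Spec k$ and $G$ is of finite type, then $P_k/G$ is an orbit in the projective
space of a representation of $P_k$ \cite[proof of Theorem~7.18]{Mi}. Then $X$ is
locally closed in a projective bundle over $T_k$, and is again quasi-projective.
\end{proof}

\section{A Lower Bound on the Dimension}\label{sec:lower}

The idea is to map two complete $d$-dimensional varieties to $X$ through a common
smooth point, with torsors that prevent them from meeting along a curve.

\begin{proof}[Proof of Theorem~\ref{TH:lower}]
A projective $\bar k$-variety with a $G$-torsor descends to a finite extension of
$k$, where it may be viewed as a projective $k$-scheme. So the hypothesis holds
for projective $\bar k$-varieties, and we may assume that $k=\bar k$. Suppose that
$\dim X<2d$. Fix a faithful representation $R$ of $G$, and let $\calR$ be the
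associated vector bundle on $X$.

\Step{1} Let $Y_1,Y_2$ be smooth projective varieties of dimension $d$, and
suppose that a $G$-torsor on $Y_1\times Y_2$ is given. It is induced by a morphism
$f:U\to X$ on an open set $U$ whose complement has dimension $<d$. Replace $X$ by
the reduced closure of $f(U)$. For a general point $(y_1,y_2)$, both
$Y_1\times\{y_2\}$ and $\{y_1\}\times Y_2$ lie in $U$, and $f(y_1,y_2)$ is a smooth
point of $X$. Let $f_i:Y_i\to X$ be the two restrictions of $f$.

Since $X$ is separated, $Y_1\times_XY_2$ is closed in $Y_1\times Y_2$. Near its
point $(y_1,y_2)$, it is defined by $\dim X<2d$ equations, so it contains a
complete curve. We obtain a smooth connected projective curve $C$ and morphisms
$g_i:C\to Y_i$, not both constant, with $f_1g_1=f_2g_2$. In particular,
\begin{equation}\label{EQ:curve}
g_1^*f_1^*\calR\cong g_2^*f_2^*\calR .
\end{equation}
To choose $Y_1$ and $Y_2$, fix pairwise non-isogenous elliptic curves
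$A_1,\dots,A_{2d}$; these exist over every algebraically closed field. An abelian
subvariety of their product is the product of some of the factors.

\Step{2} Suppose $\Gm\subseteq G$, and let $a_1,\dots,a_r$ be its weights on $R$;
they are not all zero. Take $Y_1=\bbP^d$ and $Y_2=A_1\times\dots\times A_d$. Let
$M_i$ be a degree-$0$ line bundle on $A_i$ of order greater than every $|a_j|$, and
put $M=M_1\boxtimes\dots\boxtimes M_d$. Apply Step~1 to the $G$-torsor induced by
$\calO(1)\boxtimes M$. Then \eqref{EQ:curve} reads
\[
\bigoplus\nolimits_jg_1^*\calO(a_j)\cong\bigoplus\nolimits_jg_2^*M^{a_j}.
\]
The right side is semistable of degree $0$, so $g_1$ is constant. Hence $g_2$ is
nonconstant and $f_2g_2$ is constant.

Apply the rigidity lemma \cite[\S4]{Mu} to the morphism $C\times Y_2\to X$ given by
$(c,a)\mapsto f_2(g_2(c)+a)$. It shows that $f_2$ is constant on every translate of
$g_2(C)$. Thus $f_2$ is constant on the nonzero abelian subvariety generated by the
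differences $g_2(c)-g_2(c')$, and so on one of the factors $A_i$. But then
$\bigoplus_jM_i^{a_j}$ is a trivial bundle, contrary to the choice of $M_i$.

\Step{3} In the remaining case, $\Char k=0$ and $G$ contains $\Ga$, which acts on
$R$ by $\exp(tN)$ for a nonzero nilpotent $N$. For $\alpha\in H^1(C,\calO_C)$, let
$\calR_\alpha$ be the vector bundle associated with the corresponding
$\Ga$-torsor. We claim that its isomorphism class determines the subspace
$k\alpha$.

If $\alpha=0$, the bundle is trivial. Suppose $\alpha\ne0$. The subspaces
$R_j=\ker N^j$ define a filtration of $\calR_\alpha$ with trivial graded pieces.
For $j\ge1$, the boundary map
\[
\partial_j:R_{j+1}/R_j\longrightarrow H^1(C,\calO_C)\otimes R_j/R_{j-1}
\]
is $\pm\alpha\otimes N$, hence injective. It follows that
$H^0(\calR_\alpha)=R_1\ne R$ and
$H^0(\calR_\alpha/(R_1\otimes\calO_C))=R_2/R_1\neq0$. So $\calR_\alpha$ is
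nontrivial and determines $\partial_1$, which determines $k\alpha$.

Now take $Y_1=A_1\times\dots\times A_d$ and
$Y_2=A_{d+1}\times\dots\times A_{2d}$. Choose nonzero
$\alpha_i\in H^1(A_i,\calO)$, and apply Step~1 to the $G$-torsor induced by the sum
of their pullbacks. Let $\beta_i$ be the pullback of $\alpha_i$ to $C$. By
\eqref{EQ:curve} and the claim, $\sum_{i\le d}\beta_i$ and $\sum_{i>d}\beta_i$ span
the same subspace. Let $I\ne\emptyset$ be the set of $i$ for which $C\to A_i$ is
nonconstant. The Jacobian of $C$ surjects onto $\prod_{i\in I}A_i$. As
$\Char k=0$, the $\beta_i$ with $i\in I$ are therefore linearly independent, while
the other $\beta_i$ vanish. This is a contradiction.
\end{proof}

Corollary~\ref{CR:limit} follows from Theorems~\ref{TH:main} and~\ref{TH:lower}.
For $G=\Gm$, the base in \cite[Theorem~8.4]{Fi} is $\bbP^d\times\bbP^d$, so
$q_d(\Gm)=2d$. The case $n=1$ of Theorem~\ref{TH:main} gives
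$q_d(\PGL_2)=2d+O(1)$. We leave the general case open.

\begin{que}\label{QU:error}
Is $q_d(G)-2d$ bounded as $d\to\infty$, for every $G$ as in
Theorem~\ref{TH:lower}?
\end{que}

\section{$d$-Versal Torsors: Non-Existence}\label{sec:negative}

Theorem~\ref{TH:negative} makes no finiteness or separation assumption on the base
of the torsor. What we need follows from strong versality itself.

\begin{lem}\label{LM:base}
Let $X$ be an algebraic space over a field $k$, let $f:\bbA^r_k\to X$ be
universally schematically dominant, and let $\eta\in|X|$ be the image of the
generic point. Let $W$ be a scheme \'etale over $X$. Then the residue fields of $W$
have transcendence degree at most $r$ over $k$, and $\calO_{W,w}$ is a field for
every $w\in W$ lying over $\eta$.
\end{lem}

\begin{proof}
The scheme $W'=W\times_X\bbA^r_k$ is \'etale over $\bbA^r_k$, and $W'\to W$ is
universally schematically dominant. So $W$ is reduced and $W'\to W$ is surjective.
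The residue fields of all points of $W$ over $\eta$ have the same transcendence
degree $t\le r$. Every point of $W'$ has a generization over the generic point of
$\bbA^r_k$, so every point of $W$ has a generization over $\eta$. A finite
transcendence degree drops strictly under proper specialization. Hence all residue
fields of $W$ have transcendence degree at most $t$, and the points over $\eta$
have no proper generization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:negative}(i)]
As $G$ is nontrivial, there is a closed immersion $\gamma:\Spec B\to G$ with
$1<\dim_kB<\infty$. Put $A=k+tB[t]\subseteq B[t]$ and $C=\Spec A$, and let
$0\in C(k)$ be given by the ideal $tB[t]$. Then $C-\{0\}=\Spec B[t,t^{-1}]$. Glue
two copies of $C$ along $C-\{0\}$, and glue the trivial $G$-torsors on them by
$\gamma$. This gives a torsor over a one-dimensional finite type $k$-scheme.

Suppose $E\to X$ is strongly $d$-versal for finite type $k$-schemes. We obtain
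$f_1,f_2:\bbA^r\times C\to X$ that agree on $\bbA^r\times(C-\{0\})$, and
trivializations of $f_1^*E$ and $f_2^*E$ that differ there by $\gamma$. The
restriction of each $f_i$ to $\bbA^r\times\{0\}$ is universally schematically
dominant. Let $O$ be the strict henselization of $\bbA^r\times C$ at the generic
point of $\bbA^r\times\{0\}$. It is faithfully flat over $\calO_{C,0}$, so
$O\to O[t^{-1}]$ is injective.

We claim that $f_1=f_2$ on $\Spec O$. Let $W\to X$ be an \'etale covering by a
scheme. Each $f_i$ lifts to a morphism $\Spec O\to W$. By Lemma~\ref{LM:base}, this
lift factors through $\Spec K_i$, where $K_i=\calO_{W,w_i}$ is a field. Put
$R=\Spec K_1\times_X\Spec K_2$. It consists of those points of the \'etale
$K_1$-scheme $\Spec K_1\times_XW$ that map to $w_2$, so it is a disjoint union of
spectra of finite extensions of $K_1$. The morphism $\Spec O[t^{-1}]\to R$ factors
through a finite union $R_0$ of them. Now $R_0\to\Spec(K_1\otimes_kK_2)$ is a
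finite monomorphism, hence a closed immersion. Since $O\to O[t^{-1}]$ is injective,
$\Spec O\to\Spec(K_1\otimes_kK_2)$ also factors through $R_0$. This proves the
claim.

The two trivializations therefore differ by an element of $G(O)$, which restricts
to $\gamma$. As $\gamma$ is a closed immersion, the image of $B$ in $O[t^{-1}]$
lies in $O$. By flatness, this means that $(B[t]/A)\otimes_AO=0$. This is
impossible, because $B[t]/A\cong B/k$ is a nonzero module supported at $0$.
\end{proof}

\begin{remark}
The scheme used above is not separated. For $G=\Gm$ over $\mathbb C$,
quasi-separated $X$ and $d\ge3$, strong $d$-versality already fails for smooth
proper threefolds. Hironaka's threefold $Y$ \cite[Appendix~B, Example~3.4.1]{Ha}
contains irreducible curves $C_1,C_2$ with $C_1+C_2$ numerically trivial, and an
exceptional divisor $D$ with $D\cdot C_1\neq0$. Pick closed points $p_i\in C_i$.
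The space $X$ has a dense open subscheme \cite[Tag~06NH]{St}, so the torsor is
trivial on a nonempty open subset of $X$. In a family of morphisms $Y\to X$
provided by strong versality for $\calO(D)$, a general member maps $p_1$ and $p_2$
into this subset. Thus $D\sim D_1-D_2$ with $D_1,D_2$ effective and missing both
points. Then $D_j\cdot C_i\ge0$ for all $i,j$, which forces $D_j\cdot C_i=0$, a
contradiction.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{TH:negative}(ii)]
Suppose that the $\Gm$-torsor $E\to X$ is strongly $d$-versal for affine
$k$-schemes. Applying this to $\Spec k$ gives a morphism $\bbA^r_k\to X$ as in
Lemma~\ref{LM:base}. Let $Y=\Spec A$ be the variety of idempotent
$(r+2)\times(r+2)$ matrices of rank $1$. It is an affine space bundle over
$\bbP^{r+1}$, so the pullback $M$ of $\calO(1)$ satisfies $c_1(M)^{r+1}\ne0$ in the
algebraic de Rham cohomology of $Y$.

We attach a line to $Y$ at each closed point. That is, we put
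\[
A'=A\oplus\bigoplus_{\mathfrak m}t_{\mathfrak m}\,(A/\mathfrak m)[t_{\mathfrak m}],
\]
where $\mathfrak m$ runs over the maximal ideals of $A$ and
$t_{\mathfrak m}t_{\mathfrak n}=0$ for $\mathfrak m\ne\mathfrak n$. Then $Y$ is
both a closed subscheme and a retract of $Y'=\Spec A'$. Each line
$\Spec(A/\mathfrak m)[t_{\mathfrak m}]$ is the closure of the open set
$\{t_{\mathfrak m}\ne0\}$, so it is a one-dimensional irreducible component of
$Y'$. By our convention on codimension, a closed subset of $Y'$ of codimension
$>d\ge1$ misses all these lines. It then misses all closed points of $Y$, hence all
of $Y$. Applying versality to the pullback of $M$ to $Y'$, we conclude that $M$ is
induced from $E$ by a morphism $f:Y\to X$.

We finish as in Bott's vanishing theorem \cite{Bo}. Choose an \'etale covering of
$X$ by schemes that trivializes $E$, with cocycle $(g_{ij})$. On the induced
\'etale covering of $Y$, the class $\pm c_1(M)^{r+1}$ is represented by the
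\v{C}ech cocycle of closed forms
\[
d\log f^*g_{i_0i_1}\wedge\dots\wedge d\log f^*g_{i_ri_{r+1}} .
\]
The overlaps are smooth over $k$. At each of their generic points, the $r+1$
functions involved are algebraically dependent over $k$, by Lemma~\ref{LM:base}.
So all these forms vanish, and $c_1(M)^{r+1}=0$, a contradiction.
\end{proof}

\end{document}
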